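\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\NP}{{\sf NP}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\tw}{{\mathbf{tw}}}
\newcommand{\mad}{{\rm mad}}

\begin{document}
\title{Square Roots of Graphs of Bounded Clique Number:\\ A Dichotomy and a Linear Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A square root of a graph $G$ is a graph on the same vertices in which two vertices are at distance at most~2 exactly when they are adjacent in~$G$. The {\sc Square Root} problem asks whether one exists. We determine its complexity on $K_r$-free graphs for every~$r$: it is linear-time solvable if $r\le 5$ and \NP-complete if $r\ge 6$. We also prove that its labelled version has a kernel with $O(k)$ vertices for graphs that become $K_5$-free after deleting $k$ vertices. Such a kernel was known for graphs that become planar, and by our dichotomy $K_5$ cannot be replaced by~$K_6$ unless ${\sf P}=\NP$. Finally, we solve the problem in linear time for graphs of maximum average degree at most~$\frac{32}{5}$, where the previous bound was~$\frac{46}{11}$.
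\end{abstract}

\section{Introduction}\label{s-intro}

The {\it square} $H^2$ of a graph $H$ is obtained by joining every two vertices at distance~2, and $H$ is a {\it square root} of $G$ if $H^2=G$. Deciding whether a given graph has a square root is the {\sc Square Root} problem, which Motwani and Sudan~\cite{MS94} proved to be \NP-complete. Every closed neighbourhood of a root is a clique of its square. Hence small cliques force sparse roots, and it is natural to ask how small the cliques must be for the problem to become easy.

\subsection{Existing Results}

Lin and Skiena~\cite{LS95} solved {\sc Square Root} in linear time for planar graphs, and Nestoridis and Thilikos~\cite{NT14} extended this to all non-trivial minor-closed classes. Golovach, Kratsch, Paulusma and Stewart~\cite{GKPS-clique} began a study of graphs of low clique number. They gave linear-time algorithms for 3-degenerate graphs and for $(K_r,P_t)$-free graphs, and noted that the $K_4$-free case is easy. The case of $K_r$-free graphs remained unresolved for every $r\geq 5$. Cochefert et al.~\cite{CCGKPS} gave an $O(n^4)$-time algorithm for graphs of maximum degree at most~6, and asked whether the problem is \NP-complete for some fixed maximum degree.

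Our starting point is the paper~\cite{GKPS}, also by Golovach, Kratsch, Paulusma and Stewart. For a class $\cal G$, a graph is ${\cal G}+kv$ if deleting at most $k$ vertices yields a graph of~$\cal G$. That paper introduces an edge reduction rule and derives a kernel with $O(k)$ vertices for planar$+kv$ graphs. It also gives an $O(n^4)$-time algorithm for graphs of maximum average degree below $\frac{46}{11}$, and asks whether this bound can be raised.

On the negative side, {\sc Square Root} is \NP-complete for chordal graphs~\cite{LC04}. It is also \NP-complete to recognize squares of graphs of girth~4~\cite{FLLT12}, of girth~5~\cite{FK12} and of 6-apex graphs~\cite{DLM}. These results do not bound the clique number of the input.

\subsection{Our Results}

Our main result is a complete classification by clique number:
\begin{center}
{\it {\sc Square Root} on $K_r$-free graphs is linear-time solvable for $r\leq 5$\\ and \NP-complete for $r\geq 6$.}
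\end{center}
The positive half contains the results for planar, $K_4$-free and 3-degenerate graphs. It holds for {\sc Square Root with Labels}, in which some edges are prescribed to be in or out of the root.

A root of a $K_5$-free graph has no 5-cycle. Farzad, Lau, Le and Tuy~\cite{FLLT12}, following Lau~\cite{Lau06}, showed that a connected root with neither 5-cycles nor triangles can be rebuilt from one neighbourhood. Triangles do obstruct this process, and we describe how in Section~\ref{s-triangles}. In Section~\ref{s-rule} we prove that, after the edge reduction of~\cite{GKPS}, every such obstruction can be bypassed once five connected vertices are known. This yields the algorithm.

The negative half is proved in Section~\ref{s-hard}. As in~\cite{FK12}, we reduce from a 1-in-3 satisfiability problem and let the roots of a clause gadget represent its three satisfying assignments. Our gadget has clique number~5, and its three roots correspond to the non-zero elements of $\mathbb{Z}_2^2$. The graphs we construct have bounded degree, so the proof also answers the above question of~\cite{CCGKPS}.

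In Section~\ref{s-kernel} we extend the kernel of~\cite{GKPS} from planar$+kv$ graphs to $K_5$-free$+kv$ graphs. For $K_6$-free$+kv$ graphs the problem is \NP-complete already for $k=0$. In Section~\ref{s-mad} we raise the bound $\frac{46}{11}$ to $\frac{32}{5}$ and make the running time linear. This also covers all graphs of maximum degree at most~6. Section~\ref{s-con} lists some open problems.

\section{Preliminaries}\label{s-prelim}

All graphs are finite and simple. We write $V_G$ and $E_G$ for the vertex and edge sets of~$G$, $N_G(v)$ and $N_G[v]$ for the open and closed neighbourhoods of~$v$, and $d_G(v)$ for its degree. A vertex of degree~1 and its edge are {\it pendant}. The {\it maximum average degree} $\mad(G)$ is the maximum of $2|E_F|/|V_F|$ over all non-empty subgraphs $F$ of~$G$. The treewidth of $G$ is $\tw(G)$. A {\it kernel} is a polynomial-time reduction to an equivalent instance whose size and parameter are bounded by a function of the parameter~$k$. As in~\cite{GKPS}, we measure kernels by their number of vertices.

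A vertex $w$ of $H$ {\it covers} a pair $uv$ if $u,v\in N_H[w]$. Thus $H^2=G$ if and only if every $N_H[w]$ is a clique of $G$ and every edge of $G$ is covered. A graph and its square have the same connected components. A square root is {\it minimal} if no edge can be deleted from it without changing its square.

\begin{description}
\item[{\sc Square Root with Labels}]
\item[Input:] a graph $G$ and disjoint sets $R,B\subseteq E_G$.
\item[Question:] does $G$ have a square root $H$ with $R\subseteq E_H$ and $B\cap E_H=\emptyset$?
\end{description}

\noindent
Such an $H$ is a {\it solution}. It contains a minimal square root $H_0$, and then $H_0+R$ lies between $H_0$ and~$H$. Hence:
\begin{equation}\label{e-min}
\text{every yes-instance has a solution $H_0+R$ with $H_0$ a minimal square root.}
\end{equation}

We call $G$ {\it reduced} if, in every square root of $G$, every non-pendant edge lies on a cycle of length at most~6. We use two known results.

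\begin{lemma}[\cite{GKPS}]\label{l-reduce}
Given an instance $(G,R,B)$, one can in polynomial time either correctly answer {\tt no} or compute an equivalent instance whose graph is a reduced spanning subgraph of~$G$.
\end{lemma}

\noindent
The rule behind Lemma~\ref{l-reduce} tests an edge $uv$ by inspecting the subgraph induced by $N_G[u]\cup N_G[v]$. It then deletes $uv$, and deletes or labels other edges at $u$ and~$v$.\footnote{In Step~5 of the rule in the arXiv version of~\cite{GKPS}, the roles of $B_1$ and $B_2$ should be interchanged. The edges of $B_2$ disappear from the square when $uv$ is deleted from the root, and those of $B_1$ become forbidden.} If the degree is bounded, only $O(1)$ edges need to be tested again after each application, so the running time is linear.

\begin{lemma}[\cite{Bod96,Cou92}, see~\cite{GKPS}]\label{l-tw}
For every fixed $t$, one can in linear time either solve an instance $(G,R,B)$ or determine that $\tw(G)>t$.
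\end{lemma}

\section{Ambiguous Triangles}\label{s-triangles}

We prove our structural lemmas in a local form, since the kernel needs them too. Throughout this section and Lemmas~\ref{l-closed} and~\ref{l-list}, we assume that
\begin{itemize}
\item $G$ is reduced and each of its components has at least seven vertices, and
\item $X\subseteq V_G$ is a possibly empty set such that $G-X$ is $K_5$-free.
\end{itemize}
Let $D_i$ be the set of vertices at distance at least $i$ from $X$ in~$G$. If $X=\emptyset$, then $D_i=V_G$ for every~$i$.

\begin{lemma}\label{l-degree}
Let $H$ be a square root of $G$ and let $v\in D_2$. Then $d_H(v)\le 3$, $d_G(v)\le 9$, and $v$ lies on no $5$-cycle of~$H$.
\end{lemma}

\begin{proof}
The set $N_G[v]$ avoids $X$, so it contains no clique of size~5. The sets $N_H[w]$ for $w\in N_H[v]$ are cliques inside $N_G[v]$, and so is the vertex set of any 5-cycle of $H$ through~$v$.\qed
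\end{proof}

From now on $H$ is a minimal square root of~$G$. In the rest of this section we stay within distance~8 of a vertex $z\in D_{10}$, so Lemma~\ref{l-degree} applies to every vertex that we meet.

Let $zab$ be a triangle of~$H$. Each of its vertices $v$ has at most one $H$-neighbour outside the triangle, which we denote by $v^*$ if it exists. We define
$$T_a=N_G[a]\setminus N_G[b]\qquad\text{and}\qquad T_b=N_G[b]\setminus N_G[a].$$
Statement i) below is the formula of~\cite{FLLT12}.

\begin{lemma}\label{l-triangle}
Let $z\in D_{10}$ and $a\in N_H(z)$.
\begin{itemize}
\item[i)] If $za$ lies on no triangle of $H$, then $N_H(a)=\{z\}\cup\big((N_G[z]\cap N_G[a])\setminus N_H[z]\big)$.
\end{itemize}
If $zab$ is a triangle of $H$, then the following hold, where non-existent vertices are ignored.
\begin{itemize}
\item[ii)] The vertices $z^*,a^*,b^*$ are pairwise at distance at least $3$ in~$H$.
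\item[iii)] $N_G[z]\cap N_G[a]=N_G[z]\cap N_G[b]=N_H[z]\cup\{a^*,b^*\}$.
\item[iv)] $T_a=N_H(a^*)\setminus\{a\}$, $T_b=N_H(b^*)\setminus\{b\}$ and $T_a\cup T_b\neq\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w\in N_G[z]\cap N_G[a]$ lie outside $N_H[z]\cup N_H[a]$. Then $H$ has paths $zcw$ and $ac'w$ with $c\ne a$ and $c'\neq z$. As $zcwc'a$ is not a 5-cycle, $c=c'$. Hence $N_G[z]\cap N_G[a]$ is the union of $N_H[z]$, $N_H[a]$ and the sets $N_H[c]$ for the common $H$-neighbours $c$ of $z$ and~$a$. This gives~i).

We now prove ii). If $a^*=b^*$, then $H-ab$ has the same square as $H$, contradicting minimality. By symmetry, $z^*,a^*,b^*$ are distinct. An edge $a^*b^*$ would give the 5-cycle $zaa^*b^*b$. A common neighbour $w$ of $a^*$ and $b^*$ would lie outside the triangle and give the 5-cycle $aa^*wb^*b$. This proves~ii). In particular, $zab$ is the only triangle through any of its edges, so iii) follows from the first paragraph.

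To prove iv), note that $N_G[a]=\{z,a,b,z^*,a^*,b^*\}\cup N_H(a^*)$, and similarly for~$b$. Together with ii) this gives the two equalities. Suppose that $T_a=T_b=\emptyset$. Then each of $a^*,b^*$ is pendant or does not exist. As the component has at least seven vertices, $zz^*$ exists and is a non-pendant bridge of~$H$. This is impossible, because $G$ is reduced.\qed
\end{proof}

The next lemma shows that the triangles through $z$ can be read off from $G$ and~$N_H(z)$.

\begin{lemma}\label{l-test}
Let $z\in D_{10}$ and let $a,b\in N_H(z)$ be distinct. Then $ab\in E_H$ if and only if $N_G[z]\cap N_G[a]=N_G[z]\cap N_G[b]$ and $N_G[a]\ne N_G[b]$.
\end{lemma}

\begin{proof}
Necessity follows from Lemma~\ref{l-triangle}~iii) and~iv). Suppose that $ab\notin E_H$ and that the two intersections are equal. If $z$ lies on no triangle, then $N_H(a)=N_H(b)$ by Lemma~\ref{l-triangle}~i), and so $N_G[a]=N_G[b]$. Otherwise we may assume that the triangle is $zac$ and that $b=z^*$. By Lemma~\ref{l-triangle}~iv), one of $a^*,c^*$ exists. It belongs to $N_G[z]\cap N_G[a]$ by iii), but not to $N_G[b]$ by ii), a contradiction.\qed
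\end{proof}

\begin{definition}
A triangle $zab$ of $H$ is \emph{ambiguous at $z$} if $a^*$ and $b^*$ both exist and are both adjacent in $G$ to every vertex of $T_a\cup T_b$.
\end{definition}

\begin{lemma}\label{l-step}
Let $z\in D_{10}$ and $a\in N_H(z)$. From $G$ and $N_H(z)$ one can, in constant time, either compute $N_H(a)$ or find a triangle $zab$ of $H$ that is ambiguous at~$z$. In the second case $N_H(a)$ can be computed in constant time once $N_H(b)$ is also known.
\end{lemma}

\begin{proof}
We use Lemma~\ref{l-test} to test whether $za$ lies on a triangle. If it does not, we apply Lemma~\ref{l-triangle}~i). Otherwise we know the triangle $zab$, the sets $T_a,T_b$ and, by Lemma~\ref{l-triangle}~iii), the set $P$ of existing vertices among $a^*,b^*$. It remains to decide which member of $P$ is which. This is immediate if $N_H(b)$ is known.

By Lemma~\ref{l-triangle}~iv), $P\neq\emptyset$, and if $|P|=1$, then its member is $a^*$ exactly when $T_a\ne\emptyset$. Now let $|P|=2$. If the triangle is not ambiguous at $z$, then some $p\in P$ is non-adjacent in $G$ to some $t\in T_a\cup T_b$. Then $p=b^*$ if $t\in T_a$, and $p=a^*$ if $t\in T_b$.\qed
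\end{proof}

\section{The Propagation Rule}\label{s-rule}

We maintain a set $K$ of vertices whose $H$-neighbourhoods are known, and enlarge it as follows.

\medskip\noindent
{\bf Propagation.} While there are $z\in K\cap D_{10}$ and $a\in N_H(z)\setminus K$ for which Lemma~\ref{l-step} yields $N_H(a)$ from the known neighbourhoods, add $a$ to~$K$.

\medskip\noindent
When the rule stops, every $z\in K\cap D_{10}$ either satisfies $N_H(z)\subseteq K$ or is {\it blocked}, that is, it lies on a triangle $zab$ that is ambiguous at $z$ and has $a,b\notin K$. The next lemma is the key to our algorithm.

\begin{lemma}\label{l-closed}
Suppose that {\bf Propagation} starts with five vertices that induce a connected subgraph of~$H$. When it stops, no vertex of $K\cap D_{20}$ is blocked.
\end{lemma}

\begin{proof}
The graph $H[K]$ remains connected, and $|K|\ge5$. Hence, for every blocked vertex $z$, the vertex $z^*$ exists and is the only $H$-neighbour of $z$ in~$K$.

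\medskip\noindent
{\bf Claim A.} {\it Let $z\in K\cap D_{15}$ be blocked and let $u=z^*$. Let $v\in K\setminus\{z\}$ be such that $uz$ and $uv$ are edges of a cycle of $H$ of length at most~$6$. Then $v$ is blocked.}

\medskip\noindent
Let $zab$ be the triangle at~$z$. After $uz$, the cycle leaves this triangle through $aa^*$ or $bb^*$, say through~$aa^*$. As $\dist_H(a^*,u)\geq3$ by Lemma~\ref{l-triangle}~ii), the cycle is $uzaa^*tv$ for some $t\in T_a$. By ambiguity, $tb^*\in E_G$. By Lemma~\ref{l-triangle}~ii), $tb^*\notin E_H$, so $t$ has an $H$-neighbour $s\in T_b$. The same statement shows that $s\notin\{a^*,v\}$, so $N_H(t)=\{a^*,s,v\}$. It also shows that $a^*$ is adjacent in $H$ to none of $s,v,z,b$. Hence neither $ta^*$ nor $a^*a$ lies on a triangle.

If $v$ is not blocked, then $t\in K$. The rule then adds $a^*$ and $a$, contradicting $a\notin K$. This proves Claim~A.

\medskip
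Now suppose that $z\in K\cap D_{20}$ is blocked, and let $u=z^*$. Since $K\ne\{z,u\}$, the vertex $u$ is neither pendant nor blocked, and so $N_H[u]\subseteq K$. As $G$ is reduced, $uz$ lies on a cycle of length at most~6. Let $uv$ be the other edge of this cycle at~$u$. By Claim~A, $v$ is blocked, and so $v^*=u$.

Suppose that $u$ has a third neighbour~$w$. If $w$ is not pendant, then $uw$ lies on a cycle of length at most~6, which contains $uz$ or~$uv$. Then $w$ is blocked by Claim~A, applied to $z$ or to~$v$. Thus every $H$-neighbour of $u$ has $u$ as its only $H$-neighbour in~$K$. Hence $K=N_H[u]$ and $|K|\le4$, a contradiction.\qed
\end{proof}

\begin{lemma}\label{l-list}
There is an absolute constant $c_0$ with the following property. For the vertex set $C$ of any component of $G[D_{21}]$, one can compute a list of at most $c_0$ maps $\lambda$, each assigning a set $\lambda(v)\subseteq N_G(v)$ to every $v\in C$, such that for every minimal square root $H$ the map $v\mapsto N_H(v)$ is on the list. The running time is linear in the size of the component of $G$ that contains~$C$.
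\end{lemma}

\begin{proof}
By Lemma~\ref{l-degree} we may assume that the vertices of $D_2$ have degree at most~9 in~$G$. Fix $v_0\in C$. Every minimal square root $H$ has a connected induced subgraph on five vertices that contains~$v_0$. These vertices lie in $D_{17}$, so there are only constantly many possibilities for them and for their $H$-neighbourhoods. We run {\bf Propagation} for each possibility. We discard a run if it meets an inconsistency or ends with $C\not\subseteq K$.

Consider the run that agrees with~$H$. By Lemma~\ref{l-closed}, its final set $K$ contains all $H$-neighbours of all vertices of $K\cap D_{20}$. Two vertices of $C$ that are adjacent in $G$ are joined in $H$ by a path of length at most~2, and this path lies in $D_{20}$. Hence $C\subseteq K$.\qed
\end{proof}

We can now prove the positive half of the dichotomy.

\begin{theorem}\label{t-alg}
{\sc Square Root with Labels} can be solved in linear time for $K_5$-free graphs.
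\end{theorem}

\begin{proof}
As in Lemma~\ref{l-degree}, we answer {\tt no} if some vertex has degree more than~9. Otherwise we apply Lemma~\ref{l-reduce} in linear time, which keeps the graph $K_5$-free. We treat each component of the result separately, using brute force if it has at most six vertices. For a larger component, Lemma~\ref{l-list} with $X=\emptyset$ gives at most $c_0$ graphs $H_0$ that include all its minimal square roots. By~(\ref{e-min}) it suffices to test whether one of the graphs $H_0+R$ is a solution. As the degree is bounded, this takes linear time.\qed
\end{proof}

\section{Hardness for $K_6$-Free Graphs}\label{s-hard}

We reduce from the following problem. We are given a set of clauses, each consisting of three distinct Boolean variables, such that every variable occurs in exactly three clauses. The question is whether some assignment makes exactly one variable true in each clause. Viewing the clauses as elements and the variables as 3-sets, this is the restricted version of {\sc Exact Cover by 3-Sets} that Gonzalez~\cite{Gon85} proved \NP-complete.

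Let $\Gamma=\mathbb{Z}_2^2$. There are three non-zero linear maps $\Gamma\to\mathbb{Z}_2$, and their kernels partition the three non-zero elements of~$\Gamma$. An {\it occurrence} $o$ is a pair consisting of a clause and one of its variables. To the three occurrences $o$ in a clause we assign these three maps $\chi_o$ bijectively. Below, $\alpha,\beta$ range over $\Gamma$ and $s$ ranges over~$\mathbb{Z}_2$.

The graph $G$ has the following vertices:
\begin{itemize}
\item a set $Q^p=\{q^p_0,q^p_1\}$ for each variable $p$;
\item a set $X^c=\{x^c_\alpha\mid\alpha\in\Gamma\}$ for each clause $c$;
\item sets $Y^o=\{y^o_\beta\mid \beta\in\Gamma\}$ and $Z^o=\{z^o_0,z^o_1\}$ for each occurrence~$o$.
\end{itemize}
For each occurrence $o$, with clause $c$ and variable $p$, it has the following edges:
\begin{itemize}
\item[(E1)] all edges inside $Y^o$ and all edges between $Y^o$ and $Z^o$;
\item[(E2)] $x^c_\alpha y^o_\beta$ whenever $\alpha\neq\beta$;
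\item[(E3)] $y^o_\beta y^{o'}_\beta$ for each other occurrence $o'$ in $c$;
\item[(E4)] $x^c_\alpha z^o_s$ whenever $\chi_o(\alpha)=s$;
\item[(E5)] $q^p_0q^p_1$ and all edges between $Q^p$ and $Z^o$;
\item[(E6)] $q^p_s y^o_\beta$ whenever $\chi_o(\beta)=s$;
\item[(E7)] $z^o_sz^{o'}_s$ for each other occurrence $o'$ of~$p$.
\end{itemize}
The sets $X^c$ and $Z^o$ are independent. The $q$-, $x$-, $y$- and $z$-vertices have degree 13, 12, 11 and 10, respectively.

\begin{lemma}\label{l-k6}
The graph $G$ is $K_6$-free.
\end{lemma}

\begin{proof}
Let $W$ be a clique. First suppose that $x^c_\alpha\in W$. This vertex has four neighbours in $Y^o\cup Z^o$ for each occurrence $o$ in $c$, and no others. The only edges between different occurrences in $c$ are those of (E3). So $W$ either meets just one occurrence and $|W|\le5$, or consists of $x^c_\alpha$ and at most three $y$-vertices.

Next suppose that $W$ contains no $x$-vertex but contains some~$y^o_\beta$. If $W$ contains an edge of (E3), then $|W|\le3$. If $W$ contains a $q$-vertex, then it has only one, together with at most two vertices of $Y^o$ and one of~$Z^o$. Otherwise $W\subseteq Y^o\cup Z^o$, and $|W|\le5$.

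In the remaining case $W$ consists of vertices of one set $Q^p$ and at most one vertex of $Z^o$ for each of the three occurrences $o$ of~$p$.\qed
\end{proof}

\begin{lemma}\label{l-complete}
If some assignment makes exactly one variable true in each clause, then $G$ has a square root.
\end{lemma}

\begin{proof}
Put $b_p=0$ if $p$ is true and $b_p=1$ otherwise. For each clause $c$ there is a non-zero $g_c\in\Gamma$ such that $\chi_o(g_c)=b_p$ for each occurrence $o$ of a variable $p$ in~$c$. For each such occurrence, writing $b=b_p$ and $g=g_c$, we give $H$ the edges
$$q^p_0q^p_1,\quad q^p_{s+b}z^o_s,\quad y^o_\beta z^o_{\chi_o(\beta)+b},\quad y^o_\beta x^c_{\beta+g},\quad y^o_\beta y^o_\gamma\ \ (\gamma\notin\{\beta,\beta+g\}).$$
The closed neighbourhoods of $H$ are
\begin{align*}
N_H[q^p_s]&=Q^p\cup\{z^o_{s+b}\mid o\text{ is an occurrence of }p\},\\
N_H[z^o_s]&=\{z^o_s,\,q^p_{s+b}\}\cup\{y^o_\beta\mid\chi_o(\beta)=s+b\},\\
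N_H[x^c_\alpha]&=\{x^c_\alpha\}\cup\{y^o_{\alpha+g}\mid o\text{ is an occurrence in }c\},\\
N_H[y^o_{\alpha+g}]&=(Y^o\setminus\{y^o_\alpha\})\cup\{x^c_\alpha,\,z^o_{\chi_o(\alpha)}\}.
\end{align*}
Each is a clique of $G$; for the third line we use $g\neq0$. The first line covers (E5) and (E7), the second covers (E6), and the third covers (E3). The fourth covers (E2) and (E4). It also covers (E1), because each $z^o_s$ appears in it for two different values of~$\alpha$. Hence $H^2=G$.\qed
\end{proof}

\begin{lemma}\label{l-sound}
If $G$ has a square root, then some assignment makes exactly one variable true in each clause.
\end{lemma}

\begin{proof}
Let $H$ be a square root of~$G$. We repeatedly use the fact that the $H$-neighbours of a vertex are pairwise adjacent in~$G$.

\medskip\noindent
{\bf Claim A.} {\it For each variable $p$ there is a $b_p\in\mathbb{Z}_2$ such that, for each $s$, the $H$-neighbours of $q^p_s$ outside $Q^p$ are exactly the three vertices $z^o_{s+b_p}$ for the occurrences $o$ of~$p$.}

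\medskip\noindent
Let $o$ and $o'$ be distinct occurrences of $p$, and let $c$ be the clause of~$o$. The ends of an edge of (E4) at $z^o_s$ have all their common $G$-neighbours in~$Y^o$. As this edge is covered, $z^o_s$ has an $H$-neighbour in $X^c\cup Y^o$. No vertex of that set is adjacent in $G$ to $z^{o'}_s$, so $z^o_sz^{o'}_s\notin E_H$. Thus no edge of (E7) is in~$H$. The common $G$-neighbours of $z^o_s$ and $z^{o'}_s$ are the vertices of $Q^p$ and the third vertex $z^{o''}_s$. Hence every edge of (E7) that belongs to $p$ is covered by a vertex of~$Q^p$.

Two $z$-vertices with different subscripts are non-adjacent in $G$, so they have no common $H$-neighbour. It follows that one vertex of $Q^p$, say $q^p_{b_p}$, is adjacent in $H$ to all three vertices $z^o_0$ and to no~$z^o_1$. For the other vertex of $Q^p$ it is the other way round. Finally, no $y$-vertex is adjacent in $G$ to $z$-vertices of two occurrences, so no $y$-vertex has an $H$-neighbour in~$Q^p$. This proves Claim~A.

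\medskip
Fix a clause $c$, and let $o$ be an occurrence in $c$ with variable~$p$. The edge $q^p_0y^o_0$ of (E6) is not in $H$, and $q^p_1y^o_0\notin E_G$. By Claim~A, this edge can only be covered by~$z^o_{b_p}$. Hence $y^o_0z^o_{b_p}\in E_H$.

The vertex $z^o_{b_p}$ is not adjacent in $G$ to $y^{o'}_0$ for the other occurrences $o'$ in~$c$. So the three vertices $y^o_0$ of $c$ are pairwise non-adjacent in $H$, and each of the three edges of (E3) between them is covered by a vertex of~$X^c$. As $X^c$ is independent in $G$, no vertex has two $H$-neighbours in it. Hence a single vertex $x^c_\alpha$ is adjacent in $H$ to all three, and $\alpha\ne0$ by (E2).

For each occurrence $o$ in $c$, with variable $p$, the path $x^c_\alpha y^o_0z^o_{b_p}$ of $H$ and (E4) now give $b_p=\chi_o(\alpha)$. As $\alpha\neq0$, exactly one of these three values is~0. We make $p$ true if and only if $b_p=0$.\qed
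\end{proof}

Membership in \NP{} is clear, so Lemmas~\ref{l-k6}--\ref{l-sound} give the negative half.

\begin{theorem}\label{t-hard}
{\sc Square Root} is \NP-complete for $K_6$-free graphs, even if the maximum degree is at most~$13$.
\end{theorem}

\begin{corollary}
For $K_r$-free graphs, {\sc Square Root} and {\sc Square Root with Labels} are linear-time solvable if $r\le5$ and \NP-complete if $r\ge6$.
\end{corollary}

\noindent
{\bf Remark 1.} Every square root of a $K_6$-free graph has maximum degree at most~4. Hence recognizing squares of graphs of maximum degree at most $d$ is \NP-complete for every $d\ge4$.

\section{The Linear Kernel}\label{s-kernel}

The kernel for planar$+kv$ graphs in~\cite{GKPS} comes from a bound on the size of a reduced component. Reduced $K_5$-free squares can be arbitrarily large, so we need another approach. Far from the deleted vertices, Lemma~\ref{l-list} leaves only constantly many options for each component. We remove these parts and encode the choice of an option by a small gadget.

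We use an auxiliary problem. A {\it partial instance} consists of a graph $F$, a set $R\subseteq E_F$ and two disjoint sets of vertex pairs, called {\it required} and {\it forbidden}. A {\it solution} is a spanning subgraph of $F$ that contains $R$, and in which required pairs are at distance at most~2 and forbidden pairs are at distance at least~3. A pair is {\it free} if it is neither required nor forbidden and is at distance at most~2 in~$F$.

\begin{lemma}\label{l-partial}
A partial instance with $n$ vertices and $f$ free pairs can be transformed in polynomial time into an equivalent instance of {\sc Square Root with Labels} with at most $2n+f$ vertices.
\end{lemma}

\begin{proof}
If an edge of $R$ is a forbidden pair, we output a trivial no-instance. Otherwise we add a set $Z$ with a vertex $h_v$ for each $v\in V_F$ and a vertex $h_\pi$ for each free pair~$\pi$. In the new graph $G^*$, each vertex of $Z$ is adjacent to all other vertices, and two vertices of $V_F$ are adjacent if and only if they form a required or free pair. Let $R_0$ consist of all edges inside $Z$, all edges $vh_v$, and all edges $vh_\pi$ with $v\in\pi$. The labels are $R^*=R\cup R_0$ and $B^*=E_{G^*}\setminus(E_F\cup R_0)$.

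The subgraphs of $G^*$ that respect the labels are the graphs $H+R_0$, where $H$ is a subgraph of $F$ that contains $R$ and has no forbidden pair as an edge. In $H+R_0$, every vertex of $Z$ is within distance~2 of every vertex. Two vertices of $V_F$ are within distance~2 if and only if they are so in $H$ or form a free pair. Hence $(H+R_0)^2=G^*$ if and only if $H$ is a solution of the partial instance.\qed
\end{proof}

\begin{theorem}\label{t-kernel}
{\sc Square Root with Labels} has a kernel with $O(k)$ vertices for $K_5$-free$+kv$ graphs when parameterized by~$k$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{l-reduce}, solve the components with at most six vertices by brute force, and delete them. Let $(G,R,B)$ be the resulting instance, unless we have already found the answer. The graph $G$ is still $K_5$-free$+kv$. Let $X$ be the union of a maximal family of disjoint copies of $K_5$ in~$G$. Then $|X|\le5k$ and $G-X$ is $K_5$-free. We define $D_i$ as in Section~\ref{s-triangles} and put $U=V_G\setminus D_{24}$.

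In a square root, a vertex of $X$ has at most four neighbours outside $X$, and any other vertex has at most three. Every vertex of $U$ is within distance 46 of $X$ in the root. So we may answer {\tt no} unless $|U|\le2\cdot3^{46}|X|=O(k)$. By Lemma~\ref{l-degree} we may also assume that all vertices of $D_2$ have degree at most~9.

For the vertex set $C$ of each component of $G[D_{21}]$ we compute the list of Lemma~\ref{l-list}. In each map $\lambda$ on the list, we add to $\lambda(v)$ all vertices $w$ with $vw\in R$. We write $\lambda[v]=\lambda(v)\cup\{v\}$. Let ${\cal L}_C$ consist of the resulting maps that satisfy the following conditions:
\begin{itemize}
\item[a)] for $u,v\in C$, we have $u\in\lambda(v)$ if and only if $v\in\lambda(u)$;
\item[b)] $vw\notin B$ whenever $w\in\lambda(v)$;
\item[c)] distinct $u,v\in C\cap D_{22}$ are adjacent in $G$ if and only if $\lambda[u]\cap\lambda[v]\neq\emptyset$.
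\end{itemize}
If some ${\cal L}_C$ is empty, then by~(\ref{e-min}) we may answer {\tt no}.

We define a partial instance on $F=G[U]-B$ with prescribed edges $R\cap E_F$. A pair of vertices of $U$ that is not contained in $D_{22}$ is required if it is an edge of $G$, and forbidden otherwise. We say that a subgraph $H'$ of $F$ {\it matches} $\lambda\in{\cal L}_C$ if $N_{H'}(v)=\lambda(v)\cap U$ for all $v\in C\cap U$.

\medskip\noindent
{\bf Claim A.} {\it $(G,R,B)$ is a yes-instance if and only if the partial instance has a solution that matches some $\lambda_C\in{\cal L}_C$ for every~$C$.}

\medskip\noindent
Every path of length at most~2 in $G$ that starts outside $D_{22}$ lies in~$U$. So if $H$ is a solution as in~(\ref{e-min}), then $H[U]$ is as required.

Conversely, let $H'$ and the maps $\lambda_C$ be given. Obtain $H$ from $H'$ by adding the vertices outside $U$ and all edges $vw$ with $v\in C$ and $w\in\lambda_C(v)$, for every~$C$. By a) and the matching condition, $H[U]=H'$ and $N_H(v)=\lambda_C(v)$ for $v\in C$. The graph $H$ is a subgraph of $G$ and respects the labels.

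It remains to compare $H^2$ and $G$ on each pair of vertices. If the pair is not contained in $D_{22}$, then it is either required, forbidden, or at distance at least~3 in~$G$, so they agree. If it is contained in $C\cap D_{22}$ for some $C$, they agree by~c). Any other pair consists of vertices of $D_{22}$ in different components of $G[D_{21}]$, and these are at distance at least~3 in~$G$. This proves Claim~A.

\medskip
We now extend the partial instance so that it enforces the matching condition. This is only needed for the $O(k)$ sets $C$ that meet~$U$. Let $E_C$ be the set of edges of $F$ with an end in~$C$. Both ends of such an edge have degree at most~9, and $\sum_C|E_C|=O(k)$. To match $\lambda$ means to contain certain edges of $E_C$ and to avoid the others. We use three gadgets.

\medskip\noindent
{\it Negation.} For each $e=uv\in E_C$ we add a vertex $w_e$ and an edge $\bar e=uw_e$, and make $\{v,w_e\}$ forbidden. No solution contains both $e$ and~$\bar e$.

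\medskip\noindent
{\it Implication.} To add the implication $ab\Rightarrow uv$ between two disjoint edges, we add a vertex $m$, an edge $bm$, and two prescribed edges $bv$ and~$mu$. We make $\{a,m\}$ forbidden and $\{b,u\}$ required. In all our uses, $abm$ is the only path of length at most~2 between $a$ and $m$, and $bvu$ and $bmu$ are the only ones between $b$ and~$u$. So a solution that contains $ab$ avoids $bm$, and hence contains~$uv$. Conversely, if the implication holds, we satisfy both pairs by taking $bm$ exactly when $ab$ is not taken.

\medskip\noindent
{\it Selection.} For $\lambda\in{\cal L}_C$, let $e_1,\ldots,e_p$ consist of the edges $e\in E_C$ that $\lambda$ asks us to contain and the edges $\bar e$ for the remaining $e\in E_C$. We add edges $f_i=a_ib_i$ on new vertices, for $0\le i\le2p$. We add the implications $f_{i-1}\Rightarrow f_i$, with $(u,v)=(a_i,b_i)$. We also add the implications $f_{2j}\Rightarrow e_j$, with $v=w_e$ if $e_j=\bar e$. In all of them the source $f_i$ is oriented as $(a,b)=(a_i,b_i)$. Finally, we identify the vertices $a_0$ of all $\lambda\in{\cal L}_C$ into one vertex~$a_C$. We join a new vertex $a'_C$ by prescribed edges to the vertices $b_0$ of all $\lambda\in{\cal L}_C$, and make $\{a_C,a'_C\}$ required.

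\medskip
We check that there are no unintended short paths. Every new vertex has at most one neighbour in $U$, so no new path of length~2 joins two vertices of~$U$. The neighbours of $w_e$ outside $U$ have no neighbour in $U$, which settles the negations. Each vertex $m$ has only two neighbours, and the neighbours of $a_C$ are the vertices~$b_0$. For $i\ge1$, the neighbours of $a_i$ are $b_i$ and the vertex $m$ of $f_{i-1}\Rightarrow f_i$. This settles the pairs $\{a,m\}$, $\{a_C,a_C'\}$ and $\{b_{i-1},a_i\}$. Lastly, in $f_{2j}\Rightarrow e_j$ we have $u\in U$, and no neighbour of $b_{2j}$ other than $v$ and $m$ has a neighbour in~$U$.

A solution of the extended instance contains $f_0$ for some $\lambda\in{\cal L}_C$. It then contains all the edges $f_i$ and $e_j$ of this $\lambda$, so its restriction to $U$ matches~$\lambda$. Conversely, a solution as in Claim~A can be extended. We take the edges $f_i$ of the maps $\lambda_C$, the edges $\bar e$ for which $e$ is absent, and the edges $bm$ as described above. Hence the extended instance is equivalent to $(G,R,B)$.

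As $|{\cal L}_C|\le c_0$, we have added $O(k)$ vertices. These vertices and their neighbours have bounded degree, as do the vertices of $U\cap D_{22}$ and their neighbours. Every free pair contains a new vertex or lies in $U\cap D_{22}$, so there are $O(k)$ free pairs. Lemma~\ref{l-partial} now gives an equivalent instance with $k'=O(k)$ vertices, whose graph is trivially $K_5$-free$+k'v$.\qed
\end{proof}

\section{Graphs of Small Maximum Average Degree}\label{s-mad}

Our last result needs only the edge reduction and a count of the edges in the square.

\begin{lemma}\label{l-mad}
Let $G$ be a connected reduced graph with $\mad(G)\le\frac{32}{5}$. If $G$ has a square root, then $\tw(G)<1344$.
\end{lemma}

\begin{proof}
Let $H$ be a square root of~$G$. As $G$ is $K_8$-free, $H$ has maximum degree at most~6. Let $H^\circ$ be obtained from $H$ by deleting its pendant vertices. We may assume that $H^\circ$ has an edge, since otherwise $|V_G|\le7$. Then $H^\circ$ is connected, and each of its edges lies on a cycle of length at most~6.

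We grow a set $S$, starting with the vertex set $S_0$ of such a cycle. While $S\neq V_{H^\circ}$, we take an edge $ux_1$ of $H^\circ$ with $u\in S$ and $x_1\notin S$. We follow a cycle of length at most~6 through this edge until it returns to~$S$. This gives an {\it ear} $ux_1\cdots x_tv$, and we add $x_1,\ldots,x_t$ to~$S$. The ear is {\it open} if $u\ne v$, in which case $1\le t\le4$. It is {\it closed} if $u=v$, in which case $2\le t\le5$. At all times $H[S]$ has minimum degree at least~2.

The {\it gain} of an ear is the resulting increase of $|E_{G[S]}|$. To bound it, we count the pairs at distance at most~2 along the ear that contain some~$x_i$. We also count the pairs formed by $x_1$ and the neighbours of $u$ in $H[S]$, and by $x_t$ and the neighbours of $v$ in~$H[S]$. Let $\varphi(S)=5|E_{G[S]}|-16|S|$. With one exception, we obtain the following lower bounds.
\begin{center}
\begin{tabular}{l|cccc|cccc}
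&\multicolumn{4}{c|}{open}&\multicolumn{4}{c}{closed}\\
$t$&\ 1\ &\ 2\ &\ 3\ &\ 4\ &\ 2\ &\ 3\ &\ 4\ &\ 5\ \\\hline
gain&4&7&11&13&7&10&14&16\\
increase of $\varphi$\ &4&3&7&1&3&2&6&0
\end{tabular}
\end{center}

The exception is an open ear with $t=1$ for which $u$ and $v$ have degree~2 in $H[S]$ and lie on a common triangle of~$H[S]$. Its gain is at least~3, so $\varphi$ drops by at most~1. The two neighbours of a vertex of degree~2 in $H[S]$ are its neighbours on the ear or initial cycle that introduced it. So this triangle is an earlier closed ear with $t=2$, or it is~$H[S_0]$. After the exceptional ear, $u$ and $v$ have degree at least~3, so each such triangle causes at most one exception.

We call an ear {\it neutral} if it is closed with $t=5$ and has gain exactly~16. We have $\varphi(S_0)\ge-36$, and $\varphi(S_0)=-33$ if $|S_0|=3$. A triangle therefore has enough surplus to pay for its exception, and at the end $\varphi(S)\geq-36+N$, where $N$ is the number of non-neutral ears. Since $\mad(G)\le\frac{32}5$, we always have $\varphi(S)\le0$. Hence $N\le36$. Let $W$ consist of $S_0$ and the vertices added by non-neutral ears. Then $|W|\le6+5\cdot36=186$.

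The five new vertices of a neutral ear have no $H$-neighbour $y\in S\setminus\{u\}$. Otherwise one of $x_2,x_3,x_4$ would be adjacent to $y$ in $G$, and the gain would exceed~16. So $H-W$ can be built by repeatedly adding at most five vertices that have, together, at most one neighbour among the earlier vertices. Hence $\tw(H-W)\le5$ and $\tw(H)\le191$. Replacing each vertex $v$ in each bag by $N_H[v]$ yields a tree decomposition of $G$ with bags of size at most $7\cdot192=1344$.\qed
\end{proof}

\begin{theorem}\label{t-mad}
{\sc Square Root with Labels} can be solved in linear time for graphs $G$ with $\mad(G)\le\frac{32}5$.
\end{theorem}

\begin{proof}
Any square root has maximum degree at most~6, so we answer {\tt no} if $G$ has a vertex of degree more than~36. Otherwise we apply Lemma~\ref{l-reduce} in linear time, which does not increase the maximum average degree. We then apply Lemma~\ref{l-tw} with $t=1343$. If the treewidth is larger, the answer is {\tt no} by Lemma~\ref{l-mad}.\qed
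\end{proof}

\section{Conclusions}\label{s-con}

We have shown that {\sc Square Root} changes from linear-time solvable to \NP-complete between clique numbers 4 and~5, and that the tractable side has a linear kernel under vertex deletions. We made no attempt to optimize the constants.

Three related thresholds are not settled here. First, squares of graphs of maximum degree~4 are hard to recognize by Remark~1, whereas Theorem~\ref{t-alg} handles subcubic roots only when the square is $K_5$-free. Can all squares of subcubic graphs be recognized in polynomial time? Second, is {\sc Square Root} polynomial-time solvable for 4-degenerate graphs, which form a subclass of the $K_6$-free graphs? Third, by Theorems~\ref{t-hard} and~\ref{t-mad} the threshold for the maximum average degree lies between $\frac{32}5$ and~13, and its exact value remains to be found.

\end{document}
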